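\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\F{\mathbb{F}}
\def\O{\mathcal{O}}
\def\L{\mathcal{L}}
\newcommand{\de}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ddb}{\partial\overline{\partial}}
\newcommand{\pkk}{``$p$-K\"ahler''}

\begin{document}

\title[Modifications in which no cycle bounds]{Non-K\"ahler modifications in which no cycle bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32J27; Secondary 53C55, 32J17, 14E05}
\keywords{K\"ahler manifold, $p$-K\"ahler manifold, Moishezon manifold, modification, positive current, effective cycle.}

\begin{abstract}
We construct a smooth modification of $\P_3$ which is not K\"ahler, although none of its non-zero effective $1$-cycles is homologous to zero. Hence the positive currents in the K\"ahler criterion of Harvey and Lawson, and in Peternell's projectivity criterion for Moishezon threefolds, cannot be replaced by curves, even for modifications of projective space. In every dimension $n\geq 3$ we obtain a modification of a projective manifold which has no generalized $p$-K\"ahler property for $1\leq p\leq n-2$, and in which no effective cycle of any dimension bounds. On the positive side, a generalized $p$-K\"ahler property lifts to a modification exactly when it holds near the exceptional set, and to a blow-up exactly when the exceptional divisor has it.
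\end{abstract}

\maketitle

\section{Introduction}

Let $f:\tilde M\to M$ be a modification between compact complex manifolds of dimension $n$, and let $1\leq p\leq n-1$. Alessandrini \cite{A} asked when a generalized $p$-K\"ahler property (a \pkk\ property, see Definition 2.1) passes from $M$ to $\tilde M$. She proved that it does in three cases: for the blow-up at a point; for the blow-up along a submanifold, if $p=1$; and for every modification, if $p=n-1$. The last result extends the theorem of \cite{AB} on balanced manifolds. Another question raised in \cite{A}, on the invariance of the $\ddb$-Lemma, has been answered in the negative by Liu and Rao \cite{LR}.

Here we study what prevents $\tilde M$ from being \pkk.
\medskip

By the theorem of Harvey and Lawson \cite{HL} and its extensions (\cite{A}, Theorem 2.4), the obstruction is always a positive current which bounds. The simplest such currents are effective analytic cycles homologous to zero. This is what occurs in Hironaka's non-K\"ahler modification of $\P_3$ (\cite{Ha}, Appendix B), where a curve bounds. A modification of a projective manifold is Moishezon and has plenty of subvarieties, so one is led to the following question.
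\medskip

{\bf Question.} {\it Does every non-K\"ahler (that is, non-projective) Moishezon manifold contain a non-zero effective $1$-cycle homologous to zero? Is this true at least for modifications of projective manifolds?}
\medskip

The problem goes back to the work of Peternell \cite{P}. He proved that a non-projective Moishezon threefold carries an irreducible curve $C$ and a closed positive current $T$ such that $[C]+T$ is homologous to zero. Villalobos-Paz \cite{VP} showed that a non-projective Moishezon manifold of any dimension contains a rational curve $C$ such that $-[C]$ lies in the {\it closure} of the cone of curves; for Fujiki's class $\mathcal C$, see \cite{HLX}. To our knowledge, it has remained open whether the current $T$, or the closure, is really needed.

Our main result (Theorem 5.1) says that the answer to both parts of the Question is negative:
\medskip

{\it There is a smooth modification $X$ of $\P_3$ which is not K\"ahler, and on which every finite set of irreducible curves has positive degrees with respect to a single line bundle. In particular, no non-zero effective $1$-cycle of $X$ bounds.}
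\medskip

We then treat all degrees and dimensions (Theorem 6.1): {\it for every $n\geq3$ there is a modification of a projective $n$-fold which is not \pkk\ for any $p\leq n-2$, although no non-zero effective cycle of any dimension bounds.} The range of $p$ cannot be enlarged, because such a modification is balanced.
\medskip

The construction combines three classical ideas. The first is Nagata's \cite{N}: on the plane blown up at sixteen very general points, the class $\tau$ of a quartic through the points is nef, but no multiple of it is effective. We need a version in which four of the points lie on a line $R$, and $R$ is the only curve orthogonal to $\tau$ (Theorem 4.1). The second is Hironaka's use of an irreducible center with several branches through one point. With sixteen branches, it places our surface in a modification of $\P_3$ where $\tau$ is homologous to $4R$. The third is the analytic flop of a rational curve. After two more blow-ups, a flop makes the class $-R$ effective without touching the surface. In the resulting threefold, $\tau$ plus an effective cycle is homologous to zero, while $\tau$ is represented by a positive current but by no curve.
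\medskip

Before the construction, we give in section 3 an answer to the lifting problem of \cite{A} in terms of the exceptional set $E$. If $M$ is \pkk, then $\tilde M$ is \pkk\ if and only if some neighborhood of $E$ is (Theorem 3.1); for a blow-up, if and only if the manifold $E$ is (Theorem 3.2). These two results are elementary consequences of a cut-off argument from \cite{A} and of Stelzig's blow-up formula \cite{St}. The later sections do not depend on them.

\section{Preliminaries}

A real $(p,p)$-form on a complex manifold is {\it weakly positive} if its restriction to every complex $p$-plane is non-negative. It is {\it transverse} if all these restrictions are strictly positive. We use the terminology of \cite{A}.

\begin{defn}
A real $(p,p)$-form $\Omega$ is called ``closed''
\begin{enumerate}
\item in case K, if $d\Omega=0$;
\item in case WK, if $\de\Omega=\ddb\alpha$ for some $(p,p-1)$-form $\alpha$;
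\item in case S, if $\Omega$ is the $(p,p)$-component of a $d$-closed real $2p$-form;
\item in case PL, if $\ddb\Omega=0$.
\end{enumerate}
A manifold is \pkk\ (that is, $p$K, $p$WK, $p$S or $p$PL) if it has a ``closed'' transverse $(p,p)$-form, called a \pkk\ form.
\end{defn}

A statement in quotation marks is meant for each of the four cases separately. We have $pK\Rightarrow pWK\Rightarrow pS\Rightarrow pPL$. All four properties pass to submanifolds, and they hold trivially in dimension $p$.

A cycle or a closed current {\it bounds} if its real homology class is zero. If a compact manifold has a projective modification, then it satisfies the $\ddb$-Lemma (\cite{DGMS}, Theorem 5.22).

\begin{lem}
Let $N$ be a compact manifold satisfying the $\ddb$-Lemma. If $N$ carries a closed strongly positive current $\Theta\neq0$ of bidimension $(p,p)$ which bounds, then $N$ is not \pkk.
\end{lem}

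\begin{proof}
The current $\Theta$ is $\ddb$-exact, so it vanishes on every $\ddb$-closed form. But it is strictly positive on every transverse form.
\end{proof}

Next we recall two operations on threefolds. Let $C$ be a smooth compact curve in a threefold, with normal bundle $N_C$. The exceptional divisor of the blow-up along $C$ is the bundle of lines $D=\P(N_C)$. A line subbundle $A\subset N_C$ defines a section $C_A$ of $D\to C$, and $\O(D)|_{C_A}\simeq A$. Hence $D\cdot C_A=\deg A$, and there is an exact sequence
\begin{equation}
0\to N_{C_A/D}=\mathrm{Hom}(A,N_C/A)\to N_{C_A}\to A\to0 .
\end{equation}

Now let $C\simeq\P_1$ be a curve in a compact threefold $N$, with normal bundle $\O(-1)^{\oplus2}$. The blow-up $\beta:\hat N\to N$ along $C$ has exceptional divisor $\Sigma\simeq\P_1\times\P_1$, with normal bundle $\O(-1,-1)$. By \cite{FN} we can blow down $\Sigma$ along its other ruling. We get $\beta^+:\hat N\to N^+$, where $N^+$ is a compact manifold, the {\it flop} of $N$, and $C^+:=\beta^+(\Sigma)\simeq\P_1$.

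Since $N-C\simeq N^+-C^+$ and the two curves have real codimension four, we get an isomorphism $u\mapsto u^+$ from $H^2(N,\R)$ to $H^2(N^+,\R)$. It sends the class of a divisor to the class of its strict transform.

\begin{lem}
For every $u\in H^2(N,\R)$ we have $u^+\cdot C^+=-u\cdot C$. If $B\neq C$ is an irreducible curve with strict transform $B^+$, and if either $B\cap C=\emptyset$ or $u\cdot C=0$, then $u^+\cdot B^+=u\cdot B$.
\end{lem}

\begin{proof}
The pull-backs of $u$ and $u^+$ agree outside $\Sigma$, so $\beta^{+*}u^+=\beta^*u+\lambda\Sigma$ for some $\lambda\in\R$. Intersecting with the two rulings of $\Sigma$ gives $0=u\cdot C-\lambda$ and $u^+\cdot C^+=-\lambda$. For the second assertion, intersect with the strict transform of $B$ in $\hat N$.
\end{proof}

\section{Modifications and their exceptional sets}

To treat the four cases together, we attach a cohomology to each: Bott--Chern cohomology to K and WK, de Rham cohomology to S, and Aeppli cohomology to PL. We call {\it cocycles} the real forms representing its classes, and we write $\delta\gamma$ for the coboundaries. Thus $\delta\gamma$ is, respectively, $i\ddb\gamma$, $d\gamma$ or $\de\overline\gamma+\db\gamma$. On any complex manifold, these groups can be computed with forms or with currents. The ``closed'' forms are exactly the forms
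\begin{equation}
\Phi^{p,p}+\de\overline\alpha+\db\alpha,
\end{equation}
where $\Phi$ is a cocycle and $\alpha$ is a $(p,p-1)$-form, which is arbitrary in case WK and zero in the other cases.

\begin{thm}
Let $f:\tilde M\to M$ be a proper modification with compact center $Y$ and exceptional set $E=f^{-1}(Y)$, and suppose that $M$ is \pkk. Then $\tilde M$ is \pkk\ if and only if some open neighborhood of $E$ is \pkk.
\end{thm}

\begin{proof}
Only sufficiency needs a proof; we adapt the cut-off argument of \cite{A}, Theorem 5.2. Since $f$ is proper, there are a neighborhood $W$ of $Y$ and a \pkk\ form $\Omega'$ on $f^{-1}(W)$. Write $\Omega'$ as in (3.1).

The current $f_*\Phi$ is cohomologous on $W$ to a smooth cocycle $\theta$. On $W-Y$ the difference $f_*\Phi-\theta$ is smooth and its class vanishes, so it equals $\delta\gamma$ for a smooth form $\gamma$ on $W-Y$. Let $\chi\in C_0^\infty(W)$ be equal to $1$ near $Y$. The form $f^*\delta(\chi\gamma)$, defined on $\tilde M-E$, agrees with $\Phi-f^*\theta$ near $E$. Hence it extends to a compactly supported cocycle on $\tilde M$. Using this cocycle and $(\chi\circ f)\alpha$ in (3.1), we get a compactly supported ``closed'' form $\Xi$ on $\tilde M$, with
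$$\Xi=\Omega'-f^*\theta^{p,p}\quad\text{near }E.$$

Let $\Omega$ be a \pkk\ form on $M$. There is a neighborhood of $Y$ on which $c\,\Omega-\theta^{p,p}$ is transverse for all large $c$. Therefore $\Xi+cf^*\Omega$ is transverse on a fixed neighborhood of $E$ for all large $c$. The rest of the support of $\Xi$ is compact, and $f^*\Omega$ is transverse on $\tilde M-E$. So $\Xi+cf^*\Omega$ is a \pkk\ form for large $c$.
\end{proof}

\begin{thm}
Let $\pi:\tilde M\to M$ be the blow-up of a compact \pkk\ manifold along a submanifold $Y$. Then $\tilde M$ is \pkk\ if and only if the exceptional divisor $E=\P(N_Y)$ is \pkk.
\end{thm}

\begin{proof}
Again only sufficiency needs a proof. Let $j:E\to\tilde M$ be the inclusion and $\rho:E\to Y$ the projection. By the blow-up formula \cite{St}, in each of our three cohomologies
$$H(E)=j^*H(\tilde M)+\rho^*H(Y).$$
Write a \pkk\ form $\Omega_E$ of $E$ as in (3.1). Then $\Phi=j^*\Phi'+\rho^*\theta+\delta\gamma$, with cocycles $\Phi'$ on $\tilde M$ and $\theta$ on $Y$. Extending $\gamma$ and $\alpha$ to $\tilde M$, we get a ``closed'' form $\Xi$ on $\tilde M$ with $j^*\Xi=\Omega_E-\rho^*\theta^{p,p}$. After adding to $\Xi$ a large multiple of the pull-back of a \pkk\ form of $M$, we may assume that $j^*\Xi$ is transverse.

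Let $s$ be the canonical section of $\O(E)$. Choose a hermitian metric on $\O(E)$ and a hermitian form $\omega$ on $\tilde M$. At the points of $E$ we have
$$\Psi:=i\ddb\big(|s|^2\omega^{p-1}\big)=i\ddb|s|^2\wedge\omega^{p-1}.$$
Thus, at these points, $\Psi$ vanishes on the $p$-planes tangent to $E$ and is strictly positive on all the others. The Grassmann bundle of $p$-planes of $T\tilde M|_E$ is compact. Hence, for large $c$, the ``closed'' form $\Xi+c\Psi$ is transverse at all points of $E$, and so near $E$. Now apply Theorem 3.1.
\end{proof}

\section{A blow-up of the plane at sixteen points}

On a blow-up of $\P_2$ at distinct points $p_i$, we denote by $h$ the class of a line and by $e_i$ the exceptional curves.

\begin{thm}
There are distinct points $p_1,\dots,p_{16}\in\P_2$, and a line $\ell$ containing $p_1,\dots,p_4$ and none of the others, with the following property. Let $S$ be the blow-up of $\P_2$ at these points, let $R\subset S$ be the strict transform of $\ell$, and put
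$$\tau:=4h-e_1-\dots-e_{16}.$$
Then $\tau\cdot R=0$, and $\tau\cdot C>0$ for every irreducible curve $C\neq R$ of $S$.
\end{thm}

We shall put fifteen of the points on a quartic, and let the last one move off it. Specializing points to a curve is Nagata's method \cite{N}. The limit in Lemma 4.2 is a degeneration to the normal cone, in the spirit of \cite{CM}.

Let $Q\subset\P_2$ be a smooth quartic, and let $\ell$ be a line meeting it at four distinct points $p_1,\dots,p_4$. Since $Q$ has positive genus, for every integer $k\neq0$ the map $a\mapsto\O_Q(ka)$ from $Q$ to $\mathrm{Pic}(Q)$ is non-constant, and so has finite fibres. Moreover $h^0(Q,\O_Q(3))=10$. Therefore eleven very general points $p_5,\dots,p_{15}$ of $Q$ satisfy:
\begin{enumerate}
\item[(a)] $H^0\big(Q,\O_Q(3)(-p_5-\dots-p_{15})\big)=0$;
\item[(b)] if $d,m_1,\dots,m_{15}$ are integers and $\O_Q(d)(-\sum m_ip_i)$ is trivial, then $m_5=\dots=m_{15}=0$.
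\end{enumerate}

Let $S'$ be the blow-up of $\P_2$ at $p_1,\dots,p_{15}$. We write $Q$ and $R$ also for the strict transforms of $Q$ and $\ell$ in $S'$. The normal bundle of $Q$ in $S'$ is
$$N=\O_Q(4)(-p_1-\dots-p_{15})\simeq\O_Q(3)(-p_5-\dots-p_{15}).$$
It has degree one, and $H^0(Q,N)=0$ by (a).

\begin{lem}
Let $\L$ be a line bundle on $S'$, and let $m\geq1$ be an integer such that $\L\cdot Q\leq m$. Then the points at which some non-zero section of $\L$ vanishes to order at least $m$ form a proper algebraic subset of $S'$.
\end{lem}

\begin{proof}
Put $V=H^0(S',\L)$. The set in question is the projection of an algebraic subset of $S'\times\P(V)$, so it is algebraic. Suppose that it is the whole of $S'$.

Let $\L_j:=\L|_Q\otimes N^{-j}$, so that $\deg\L_j\leq m-j$. Choose a point $a\in Q$ such that
\begin{equation}
\L_j\not\simeq\O_Q\big((m-j)a\big)\qquad\text{for }0\leq j<m;
\end{equation}
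this excludes only finitely many points.

Let $\sigma$ be a section of $\O(Q)$ with divisor $Q$. Let $V_j\subset V$ be the space of sections divisible by $\sigma^j$, and choose a complement $W_j$ of $V_{j+1}$ in $V_j$. Then $V$ is the finite direct sum of the $W_j$, and the map
$$W_j\to H^0(Q,\L_j),\qquad w\mapsto\check w:=(w/\sigma^j)|_Q,$$
is injective. Choose coordinates $(x,y)$ centered at $a$ and local frames of $\L$ and $\O(Q)$, in such a way that $\sigma=y$. For $w\in W_j$ we have $w(x,y)=y^j(\check w(x)+O(y))$.

For every small $t\neq0$ there is a non-zero $s_t\in V$ which vanishes to order at least $m$ at $(0,t)$. Write
$$s_t=\sum_j t^{-j}w_{t,j},\qquad w_{t,j}\in W_j,$$
and rescale $s_t$ so that $\max_j\|w_{t,j}\|=1$ for a fixed norm on $V$. Along a sequence $t\to0$ we have $w_{t,j}\to w_j$, and the sections $g_j:=\check w_j$ are not all zero. Moreover
$$s_t(x,ty)\longrightarrow F(x,y):=\sum_j g_j(x)y^j,$$
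uniformly for $x$ near $0$ and $y$ bounded. Each function $s_t(x,ty)$ vanishes to order at least $m$ at $(0,1)$, hence so does $F$.

Let $J$ be the largest index with $g_J\neq0$. Then $\deg\L_J\geq0$, so $J\leq m$. With $g_{-1}=0$, expand $F$ in decreasing powers of $y-1$:
\begin{equation}
F=g_J(x)(y-1)^J+\big(g_{J-1}(x)+Jg_J(x)\big)(y-1)^{J-1}+\cdots .
\end{equation}
The first term shows that $g_J$ vanishes at $a$ to order at least $m-J$. Since $\deg\L_J\leq m-J$, the divisor of $g_J$ is exactly $(m-J)a$. By (4.1) we must have $J=m$, and $g_m$ has no zeros on $Q$.

The second term of (4.2) now gives $g_{m-1}(0)=-mg_m(0)\neq0$. Thus $g_{m-1}/g_m$ is a non-zero holomorphic section of $\L_{m-1}\otimes\L_m^{-1}=N$. This contradicts $H^0(Q,N)=0$.
\end{proof}

\begin{proof}[Proof of Theorem 4.1]
The group $\mathrm{Pic}(S')$ is countable. By Lemma 4.2 we can therefore choose $p_{16}\in S'$, outside $Q$, $R$ and the exceptional curves, such that
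\begin{equation}
Q\cdot C'>\mathrm{mult}_{p_{16}}C'
\end{equation}
for every curve $C'\subset S'$ through $p_{16}$. Let $S$ be the blow-up of $S'$ at $p_{16}$. Then $\tau=Q-e_{16}$, $\tau\cdot R=0$ and $\tau\cdot e_{16}=1$.

Every irreducible curve $C\neq e_{16}$ of $S$ is the strict transform of an irreducible curve $C'\subset S'$, and $\tau\cdot C=Q\cdot C'-\mathrm{mult}_{p_{16}}C'$. Suppose that $\tau\cdot C\leq0$. By (4.3), $C'$ does not contain $p_{16}$, and so $Q\cdot C'\leq0$. As $Q^2=1$, the curve $C'$ is disjoint from $Q$. In particular it is not one of the $e_i$, and its class is $dh-\sum m_ie_i$ with $d>0$.

This class restricts to the trivial bundle on $Q$. By (b), $m_i=0$ for $i\geq5$, and hence $m_1+\dots+m_4=4d$. Thus $C'\cdot R=d-4d<0$, which means that $C'=R$.
\end{proof}

\begin{lem}
The class $\tau$ contains a closed positive $(1,1)$-current $T$ on $S$.
\end{lem}

\begin{proof}
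For every $k\geq1$ we have
$$\binom{4k+3}{2}=8k^2+10k+3>16\binom{k+1}{2}.$$
So there is a plane curve of degree $4k+1$ with multiplicity at least $k$ at each $p_i$. In other words, there is an effective divisor $Z_k$ in the class $k\tau+h$. The currents $\frac1k[Z_k]$ have bounded mass, because $S$ is K\"ahler and their classes converge to $\tau$. Take for $T$ the weak limit of a subsequence.
\end{proof}

\section{A modification of $\P_3$}

\begin{thm}
There are a compact complex threefold $X$ and a modification $f:X\to\P_3$ such that:
\begin{enumerate}
\item $X$ carries a non-zero closed positive current of bidimension $(1,1)$ which bounds. Hence $X$ is not K\"ahler, and not even $1$PL.
\item For every finite set of irreducible curves of $X$, there is a line bundle on $X$ which has positive degree on each of them. Hence no non-zero effective $1$-cycle of $X$ bounds.
\end{enumerate}
\end{thm}

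\begin{proof}
We keep the notation of Theorem 4.1. We shall build a diagram
$$\P_3\longleftarrow M_1\longleftarrow M_2\longleftarrow M_3\longleftarrow M_4\longleftarrow\hat X\longrightarrow X,$$
in which every arrow is a blow-up with smooth center. A cohomology class and its pull-backs are denoted by the same letter, and $H$ is the hyperplane class of $\P_3$.
\medskip

{\bf Step 1: a curve with sixteen branches.} Choose coordinates $[x:y:z]$ on $\P_2$ such that $\ell=\{y=0\}$ and $p_i=[a_i:b_i:1]$, with the $a_i$ distinct. Let $M_1$ be the blow-up of $\P_3$, with coordinates $[w:x:y:z]$, at the point $O=[1:0:0:0]$. The projection from $O$ is a holomorphic map $M_1\to\P_2$, which identifies the exceptional divisor $P$ with our plane.

Choose a polynomial $u(t)$, of degree $d\geq2$, such that
$$u(a_i)=b_i\quad(1\leq i\leq16),\qquad u'(a_i)=0\quad(1\leq i\leq4).$$
Put $q(t)=\prod_{i=1}^{16}(t-a_i)$, and let $v(t)$ be a polynomial of degree $d+15$ which vanishes at no $a_i$. The map
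$$t\mapsto[v(t):t\,q(t):u(t)q(t):q(t)]$$
lifts to a holomorphic map $\gamma:\P_1\to M_1$.

The composition of $\gamma$ with $M_1\to\P_2$ is $t\mapsto[t:u(t):1]$. This map is injective on $\P_1$, and it is an immersion on $\C$. At $t=\infty$, the function $w/y=v/(uq)$ has a simple zero. Hence $\gamma$ is an embedding; call $\Gamma$ its image.

The curve $\Gamma$ meets $P$ only for $t=a_i$, at the points $p_i$. Near $p_i$ we have the coordinates $(x/z,y/z,z/w)$ on $M_1$, in which $P=\{z/w=0\}$ and
\begin{equation}
\gamma(t)=\big(t,\ u(t),\ q(t)/v(t)\big).
\end{equation}
So all sixteen intersections are transversal.
\medskip

{\bf Step 2: the blow-up along $\Gamma$.} Let $M_2$ be the blow-up of $M_1$ along $\Gamma$, with exceptional divisor $G$. The inverse image of $P$ is the surface $S$, and
$$H|_S=0,\qquad P|_S=-h,\qquad G|_S=e_1+\dots+e_{16}.$$
Put $L:=-4P-G$. Then $L|_S=\tau$, and $L$ has degree one on the fibres of $G\to\Gamma$. An irreducible curve contracted by $M_2\to\P_3$ either lies in $S$ or is such a fibre. So Theorem 4.1 gives the following.
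\medskip

{\bf Claim 1.} We have $H\cdot R=L\cdot R=0$. For every irreducible curve $C\neq R$ of $M_2$, either $H\cdot C>0$, or $H\cdot C=0$ and $L\cdot C>0$.
\medskip

{\bf Claim 2.} The normal bundle of $R$ in $M_2$ is $\O(-3)\oplus\O(-1)$, where the first summand is $N_{R/S}$.
\medskip

{\it Proof of Claim 2.} Let $\Pi\subset M_1$ be the inverse image of $\ell$ under $M_1\to\P_2$. It meets $P$ transversally along $\ell$, so
$$N_{\ell/M_1}=N_{\ell/P}\oplus N_{\ell/\Pi}=\O(1)\oplus\O(-1).$$
The curve $\Gamma$ meets $\ell$ at $p_1,\dots,p_4$. Near such a point, choose coordinates with $\ell=\{\eta=\zeta=0\}$ and $\Gamma=\{\xi=\eta=0\}$. In the chart $\eta=\xi\eta'$ of the blow-up, the normal bundle of $R$ is generated by $\de/\de\eta'=\xi\,\de/\de\eta$ and $\de/\de\zeta$. Thus $N_{R/M_2}$ is the subsheaf of $N_{\ell/M_1}$ formed by the sections whose value at $p_i$ lies in the image of $T_{p_i}\Gamma$, for $1\leq i\leq4$. By (5.1) and $u'(a_i)=0$, this image is the fibre of $N_{\ell/\Pi}$. Therefore
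$$N_{R/M_2}=N_{\ell/P}(-p_1-\dots-p_4)\oplus N_{\ell/\Pi}=N_{R/S}\oplus\O(-1),$$
and $N_{R/S}=\O(-3)$, as claimed.
\medskip

{\bf Step 3: two blow-ups and a flop.} Let $M_3$ be the blow-up of $M_2$ along $R$. Its exceptional divisor $D_1$ is the Hirzebruch surface $\F_2$. Let $R_1\subset D_1$ be the section given by the summand $\O(-1)$; it is the negative section of $D_1$. The strict transform of $S$ is isomorphic to $S$, and meets $D_1$ along the section given by the other summand. So it is disjoint from $R_1$. By (2.1) there is an exact sequence
$$0\to N_{R_1/D_1}=\O(-2)\to N_{R_1/M_3}\to\O(-1)\to0,$$
which splits because $H^1(\P_1,\O(-1))=0$.

Let $M_4$ be the blow-up of $M_3$ along $R_1$, with exceptional divisor $D_2\simeq\F_1$. The two summands of $N_{R_1/M_3}$ give two disjoint sections of $D_2$:
\begin{itemize}
\item the summand $\O(-1)$ gives the negative section $R_2$;
\item the summand $\O(-2)$ gives the section $C_2:=D_1'\cap D_2$, where $D_1'\simeq\F_2$ is the strict transform of $D_1$.
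\end{itemize}
The curve $C_2$ has self-intersection $1$ in $D_2$, and it is the negative section of $D_1'$. Let $C_3$ be a fibre of the ruled surface $D_1'$.

By (2.1), $N_{R_2/M_4}$ is an extension of $\O(-1)$ by $\O(-1)$, so it is $\O(-1)^{\oplus2}$. Let $X$ be the flop of $M_4$ along $R_2$, let $\hat X$ be their common blow-up, and put $C_1:=R_2^+$.

The manifold $\hat X$ is projective, so $X$ satisfies the $\ddb$-Lemma. The map $\hat X\to\P_3$ sends the exceptional divisor of $\hat X\to X$ to the point $O$. Hence it factors through a modification $f:X\to\P_3$.

The surfaces $S$ and $D_1'$ are disjoint from $R_2$. So we may regard them, together with $C_2$ and $C_3$, as subvarieties of $X$. Let $D_2^+\subset X$ be the strict transform of $D_2$, and put
$$A:=C_1\cup D_1'\cup D_2^+ .$$
Then $X-A\simeq M_2-R$.
\medskip

{\bf Step 4: a current which bounds.} The classes $H,P,G,D_1,D_2$ form a basis of $H^2(M_4,\R)$. As in section 2, they give a basis of $H^2(X,\R)$, made of classes of divisors, which we denote by the same letters.

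Regard the current $T$ of Lemma 4.3 as a closed positive current of bidimension $(1,1)$ on $X$, supported on $S$. The intersection numbers on $X$ are as follows:
$$
\begin{array}{c|rrrrr}
 & H & P & G & D_1 & D_2\\ \hline
T & 0 & -4 & 16 & 0 & 0\\
C_1 & 0 & 1 & -4 & 1 & 1\\
C_2 & 0 & -1 & 4 & -1 & -2\\
C_3 & 0 & 0 & 0 & -1 & 1
\end{array}
$$
For the first row, the five classes restrict on $S$ to $0$, $-h$, $\sum e_i$, $R$, $0$, and we intersect these with $\tau$.

Both $R_2$ and $C_2$ map isomorphically onto $R_1$ and onto $R$. We have $P\cdot R=-1$, $G\cdot R=4$ and $D_1\cdot R_1=-1$, while $D_2\cdot R_2=-1$ and $D_2\cdot C_2=-2$. By Lemma 2.3 this gives the second and third rows.

Finally, $C_3$ maps isomorphically onto a fibre of $D_1\to R$ and meets $D_2$ transversally at one point. This gives the last row.

The table shows that the non-zero closed positive current
\begin{equation}
\Theta:=T+12[C_1]+8[C_2]+4[C_3]
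\end{equation}
vanishes on a basis of $H^2(X,\R)$. So $\Theta$ bounds, and Lemma 2.2 completes the proof of (1).
\medskip

{\bf Step 5: no effective cycle bounds.} Put $\Lambda:=6P-3D_1-2D_2$. From the table,
\begin{equation}
H\cdot C_i=L\cdot C_i=0,\qquad\Lambda\cdot C_i=1\qquad(i=1,2,3).
\end{equation}

{\bf Claim 3.} Every irreducible curve $C\subset A$ is homologous to a non-zero combination of $C_1,C_2,C_3$ with non-negative coefficients.
\medskip

{\it Proof of Claim 3.} This is clear for $C=C_1$. It holds for $C\subset D_1'$, because the cone of curves of $\F_2$ is generated by the negative section and a fibre.

It remains to consider $D_2^+$. The strict transform of $D_2$ in $\hat X$ is isomorphic to $D_2$. It meets the exceptional divisor $\P(\O(-1)^{\oplus2})=R_2\times\P_1$ along the section given by the subbundle $N_{R_2/D_2}\simeq\O(-1)$. This section has the form $R_2\times\{\mathrm{pt}\}$, so it is contracted in $X$. We get a holomorphic map $D_2\to D_2^+$ which contracts $R_2$ and is an embedding elsewhere. An irreducible curve of $D_2\simeq\F_1$ other than $R_2$ has class $kC_2-mR_2$ with $k>0$, and its image is homologous to $kC_2$. This proves the Claim.
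\medskip

Now let $C$ be an irreducible curve of $X$ not contained in $A$. It corresponds to an irreducible curve of $M_2$ different from $R$. Since $H\cdot R_2=L\cdot R_2=0$, Lemma 2.3 shows that the two curves have the same degrees with respect to $H$ and $L$. By Claim 1, Claim 3 and (5.3), every irreducible curve $C$ of $X$ therefore satisfies one of the following:
\begin{enumerate}
\item[(i)] $H\cdot C>0$;
\item[(ii)] $H\cdot C=0$ and $L\cdot C>0$;
\item[(iii)] $H\cdot C=L\cdot C=0$ and $\Lambda\cdot C>0$.
\end{enumerate}

Given finitely many irreducible curves, first choose an integer $k_2$ so large that $k_2L+\Lambda$ is positive on those of type (ii). Then choose an integer $k_1$ so large that $k_1H+k_2L+\Lambda$ is positive on those of type (i). This last class belongs to a line bundle, and it is positive on all the given curves. This proves (2).
\end{proof}

\section{Higher dimensions and remarks}

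\begin{thm}
Let $n\geq3$, let $X$ be the threefold of Theorem 5.1, and consider the modification
$$\tilde M:=X\times\P_{n-3}\longrightarrow\P_3\times\P_{n-3}.$$
For every $p$ with $1\leq p\leq n-2$, the manifold $\tilde M$ is not \pkk, in any of the four senses. Nevertheless, no non-zero effective analytic cycle of $\tilde M$, of any dimension, bounds.
\end{thm}

\begin{proof}
The manifold $\tilde M$ has the projective modification $\hat X\times\P_{n-3}$, so it satisfies the $\ddb$-Lemma. For $1\leq p\leq n-2$, choose a linear subspace $\P_{p-1}\subset\P_{n-3}$. With $\Theta$ as in (5.2), the product $\Theta\times[\P_{p-1}]$ is a non-zero closed strongly positive current of bidimension $(p,p)$, and it bounds. Lemma 2.2 gives the first assertion.

Next, no non-zero effective cycle of $X$ bounds. This is obvious in dimensions $0$ and $3$, and in dimension $1$ it is Theorem 5.1. In dimension $2$, a non-zero effective divisor of $X$ pulls back to a non-zero effective divisor of the projective manifold $\hat X$, so its class is not zero.

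Let $Z=\sum m_iZ_i$, with $m_i>0$, be an effective $k$-cycle of $\tilde M$. Let $\rho:\tilde M\to X$ be the projection, let $\eta$ be the pull-back of the hyperplane class of $\P_{n-3}$, and let $j$ be the largest dimension of the sets $\rho(Z_i)$. In $H_{2j}(X,\R)$ we have
$$\rho_*\big([Z]\cap\eta^{k-j}\big)=\sum_{\dim\rho(Z_i)=j}m_id_i\,[\rho(Z_i)],$$
where $d_i>0$ is the degree of a general fibre of $Z_i\to\rho(Z_i)$. The right-hand side is the class of a non-zero effective cycle of $X$, so it is not zero. Hence $Z$ does not bound.
\end{proof}

{\bf Remarks.}
\medskip

{\bf 6.2} The value $p=n-1$ cannot be included in Theorem 6.1, since a modification of a compact K\"ahler manifold is balanced \cite{AB}. For the same reason, there is no example as in Theorem 5.1 in dimension two. Notice also that $X$ becomes projective after blowing up the single smooth rational curve $C_1$.
\medskip

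{\bf 6.3} The current $T$ in (5.2) has no mass on any curve. Indeed, write its Siu decomposition on $S$ as $T=\sum c_j[B_j]+T_0$. The residual current $T_0$ has a nef class, by Demailly's regularization theorem \cite{D}. Since $\tau$ is nef and $\tau^2=0$, Theorem 4.1 shows that the only curve which can occur is $R$, say with coefficient $c$. Then $0\leq(\tau-cR)^2=-3c^2$, so $c=0$.
\medskip

{\bf 6.4} The position of the last point is essential. If we choose $p_{16}$ on the quartic $Q$, the construction of $X$ and the table of Step 4 are unchanged. But now the strict transform of $Q$ represents $\tau$, and the effective cycle $Q+12C_1+8C_2+4C_3$ bounds, as in Hironaka's example. When $p_{16}$ moves to a very general position, all effective cycles which bound disappear, and only the current (5.2) and others like it remain.

\end{document}
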